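\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\title[Kuznecov formulas via ball averages]
{KUZNECOV FORMULAS FOR ROUGH DOMAINS VIA BALL AVERAGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
For a domain $\Omega$ in a closed $d$-dimensional Riemannian manifold with
Laplace eigenfunctions $e_j$ and frequencies $\lambda_j$, put
$$
N_\Omega(\lambda)=\sum_{\lambda_j\leq\lambda}
\left|\int_\Omega e_j\,dV_g\right|^2.
$$
Hu and Xi proved that $\vol(\Omega)-N_\Omega(\lambda)$ is comparable to
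$\lambda^{s-d}$ for two-sided corkscrew domains with $s$-Ahlfors regular
boundary. They also proved that, for any domain, it is asymptotic to a
positive multiple of $\lambda^{s-d}$ if and only if the boundary has a
positive finite $s$-dimensional crossing volume. We give short,
self-contained proofs of both theorems, including the constant. An energy
estimate for ball averages expresses the volume of crossing pairs directly as
a spectral sum, and Fourier inversion in $\mathbb R^d$ recovers $N_\Omega$
from that sum. The argument needs no heat kernel, no parametrix, and none of
Karamata's theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of
dimension $d$. We fix a real orthonormal basis $\{e_j\}_{j\geq0}$ of $L^2(M)$
with $-\Delta_ge_j=\lambda_j^2e_j$ and $\lambda_j\geq0$. The Kuznecov sum of a
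measure $\mu$ is $\sum_{\lambda_j\leq\lambda}|\int e_j\,d\mu|^2$. Its growth
was determined by Zelditch \cite{Zel} for submanifold measures, and by Xi
\cite{Xi} for a class of fractal measures.

When $\mu$ is the volume measure restricted to a set $\Omega\subset M$, the sum
is
\[
N_\Omega(\lambda):=\sum_{\lambda_j\leq\lambda}a_j^2,
\qquad
a_j:=\int_\Omega e_j\,dV_g.
\]
Since $\sum_ja_j^2=\vol(\Omega)$, the object of interest is the tail
\[
R(\lambda):=\vol(\Omega)-N_\Omega(\lambda)=\sum_{\lambda_j>\lambda}a_j^2.
\]
Hu and Xi \cite{HX} showed that its decay is governed by the volume of
crossing pairs,
\[
V(r):=\vol^{2d}\bigl\{(x,y)\in\Omega\times(M\setminus\Omega):
d_g(x,y)<r\bigr\}.
\]
Their proof passes from $V$ to a Gaussian average, then to the heat loss of
$\Omega$, and then to $R$. It relies on the heat parametrix to high order, a
global Gaussian bound, Karamata's Tauberian theorem at zero and at infinity,
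and the monotone density theorem. Here we prove their two main theorems by
comparing $V$ with the spectrum directly. The tools are polar coordinates,
the divergence theorem, and Fourier inversion for Schwartz functions.

\subsection*{Notation}

Geodesic distance and open geodesic balls are denoted by $d_g$ and $B(x,r)$,
the product volume on $M\times M$ by $\vol^{2d}$, and Hausdorff measure by
$\mathcal H^s$. The unit ball $B^m\subset\mathbb R^m$ has volume
$\pi^{m/2}/\Gamma(1+m/2)$. Functions are real valued, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. We write
$X\lesssim Y$ if $X\leq CY$ with $C$ independent of the variables, and
$X\asymp Y$ if also $Y\lesssim X$.

\subsection{Main results}

The first theorem uses two standard conditions.

\begin{definition}[$s$-Ahlfors regular set]
A closed set $F\neq\varnothing$ is $s$-Ahlfors regular if
$\mathcal H^s(F\cap B(z,r))\asymp r^s$, uniformly for $z\in F$ and small $r>0$.
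\end{definition}

\begin{definition}[Two-sided corkscrew condition]
This condition holds for a domain $\Omega$ if there is $c_0>0$ such that each
of $B(z,r)\cap\Omega$ and $B(z,r)\setminus\overline\Omega$ contains a ball of
radius $c_0r$, uniformly for $z\in\partial\Omega$ and small $r>0$.
\end{definition}

\begin{theorem}[Sharp remainder estimate, {\cite[Theorem 1.1]{HX}}]
\label{thm:order}
Let $s\in[d-1,d)$. If a domain $\Omega\subset M$ satisfies the two-sided
corkscrew condition and has $s$-Ahlfors regular boundary, then
\[
\vol(\Omega)-N_\Omega(\lambda)\asymp\lambda^{s-d}
\qquad\text{for all large }\lambda.
\]
\end{theorem}

Following \cite{HX}, we call
\[
\mathcal V^s(\partial\Omega):=\frac{d+1}{\vol(B^{d-1})}
\lim_{r\to0^+}r^{s-2d}V(r)
\]
the \emph{$s$-dimensional crossing volume}, provided that the limit exists.
The second theorem assumes no regularity, and we state it for measurable sets.

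\begin{theorem}[The second term, {\cite[Theorem 1.2]{HX}}]
\label{thm:second}
For $s\in[d-1,d)$ and measurable $\Omega\subset M$, the following two
statements are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal V^s(\partial\Omega)$ exists and lies in $(0,\infty)$.
\item[(ii)] For some $C_\Omega>0$,
\[
N_\Omega(\lambda)=\vol(\Omega)-C_\Omega\lambda^{s-d}+o(\lambda^{s-d}),
\qquad\lambda\to\infty.
\]
\end{enumerate}
In that case $C_\Omega=C_{d,s}\mathcal V^s(\partial\Omega)$, with
\[
C_{d,s}=\frac{2^{d-s-1}\,\Gamma\left(1+d-\frac s2\right)}
{\sqrt\pi\,\Gamma\left(\frac{d+3}2\right)\Gamma\left(1-\frac{d-s}2\right)}.
\]
\end{theorem}

We derive both theorems from one formula. Define
\begin{equation}
\label{eq:Phi-W}
\Phi(u):=\int_{B^d}\bigl(1-\cos(uz_1)\bigr)\,dz,
\qquad
W(r):=\sum_{j=0}^\infty a_j^2\,\Phi(r\lambda_j).
\end{equation}

\begin{theorem}[Spectral formula for crossing pairs]
\label{thm:formula}
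There are $C,r_0>0$, depending only on $(M,g)$, such that every measurable
$\Omega\subset M$ satisfies
\[
\bigl|r^{-d}V(r)-W(r)\bigr|\leq Cr^2,\qquad 0<r\leq r_0.
\]
\end{theorem}

On a flat torus the two terms are equal for small $r$, by Parseval's
identity. In general the error is negligible, because the quantities we study
have size $r^{d-s}$ with $d-s\leq1$. Since the error bound does not depend on
$\Omega$, no preliminary estimate for $V$ is required in either direction of
Theorem \ref{thm:second}.

\begin{remark}[Ball averages]
Theorem \ref{thm:formula} comes from an $O(r^2)$ comparison between averaging
over balls and a function of the Laplacian (Proposition \ref{prop:ball}).
Lebeau and Michel \cite[Lemma 3]{LM} obtained such a comparison by
semiclassical calculus, after a cutoff to frequencies $O(1/r)$. We treat all
frequencies at once by applying the usual energy method to the
Euler--Poisson--Darboux equation. That equation for mean values is classical
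\cite{John}. Mart\'inez \cite{Mar} also used it in place of a parametrix, in
a study of eigenfunction maxima.
\end{remark}

\begin{remark}[Euclidean Fourier tails]
The passage between $W$ and $R$ is a one-variable problem of a known kind.
Proposition \ref{prop:tail} is a variant of the Abelian--Tauberian theorems of
Pitman \cite{Pit} and Bingham \cite{Bin}, and we prove it directly. The
device of Fourier transforming a smooth radial cutoff and then squeezing the
sharp one appears in work of Antezana, Levi, Marzo and Ortega-Cerd\`a
\cite[Section 2]{ALMO}. They used it to recover the Euclidean perimeter
formula of Beretti and Gennaioli \cite{BG}. For two-sided bounds, the
Euclidean counterpart is due to Gioev \cite[Corollary 1.5]{Gio}, who builds on
Brandolini, Colzani and Travaglini \cite{BCT}. The comparison of two scales at
the end of our proof is a form of their argument.
\end{remark}

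The applications in \cite{HX} to sets of finite perimeter and to self-similar
boundaries involve further arguments, which we do not revisit.

\subsection{Organization of the paper}

Section \ref{sec:geometry} estimates $V$ under the hypotheses of Theorem
\ref{thm:order}. Section \ref{sec:spectral} proves Theorems
\ref{thm:formula}, \ref{thm:second} and \ref{thm:order}, in that order. Only
the last of these uses Section \ref{sec:geometry}.

\section{A geometric estimate for crossing pairs}
\label{sec:geometry}

The next estimate is \cite[Proposition 2.1]{HX}, where it is proved by two
covering arguments. A single double count gives both bounds.

\begin{proposition}
\label{prop:geometry}
Under the hypotheses of Theorem \ref{thm:order}, $V(r)\asymp r^{2d-s}$ for
small $r>0$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the restriction of $\mathcal H^s$ to $\partial\Omega$. It is
finite and nonzero, by regularity and compactness. Put
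$m(x,y):=\sigma(B(x,r)\cap B(y,r))$. Small balls of radius $r$ have volume
$\asymp r^d$, so Tonelli's theorem and the corkscrew condition give
\[
\iint_{\Omega\times(M\setminus\Omega)}m
=\int\vol\bigl(B(z,r)\cap\Omega\bigr)\vol\bigl(B(z,r)\setminus\Omega\bigr)
\,d\sigma(z)\asymp r^{2d}.
\]

If $m(x,y)>0$, some $z\in\partial\Omega$ lies in both balls. Then
$d_g(x,y)<2r$ and $m(x,y)\leq\sigma(B(z,2r))\lesssim r^s$. Hence
$r^{2d}\lesssim r^sV(2r)$.

If $x\in\Omega$, $y\notin\Omega$ and $d_g(x,y)<r/2$, a shortest path between
them contains a point $z\in\partial\Omega$. Both balls contain $B(z,r/2)$, so
$m(x,y)\gtrsim r^s$. Hence $r^sV(r/2)\lesssim r^{2d}$.
\end{proof}

\section{Ball averages and Kuznecov asymptotics}
\label{sec:spectral}

\subsection{A ball average}

Fix $r_0>0$ smaller than the injectivity radius. In normal coordinates
$v\mapsto\exp_xv$, $|v|\leq r_0$, write $dV_g=\Theta(x,v)\,dv$. The density
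$\Theta$ is smooth and positive. At $v=0$ it equals $1$, and its first
derivatives in $v$ vanish because those of the metric do. By compactness,
\begin{equation}
\label{eq:density}
\Theta(x,r\omega)\asymp1,\qquad
\bigl|\partial_r[\Theta(x,r\omega)]\bigr|\lesssim r
\qquad(|\omega|=1,\ 0<r\leq r_0).
\end{equation}
For $0<r\leq r_0$, define a bounded self-adjoint operator on $L^2(M)$ by
\[
A_rf(x):=r^{-d}\int_{B(x,r)}f\,dV_g
=\int_{|v|<1}f(\exp_xrv)\,\Theta(x,rv)\,dv.
\]
For smooth $f$, the last integral is a smooth even function of
$r\in[-r_0,r_0]$, equal to $\vol(B^d)f(x)$ at $r=0$.

\begin{lemma}[Euler--Poisson--Darboux equation]
\label{lem:epd}
There are operators $K_r$ on $L^2(M)$, $0<r\leq r_0$, with norms at most
$C_0=C_0(M,g)$, such that
\begin{equation}
\label{eq:epd}
\Bigl(\partial_r^2+\frac{d+1}r\,\partial_r\Bigr)A_rf=A_r\Delta_gf+K_rf,
\qquad f\in C^\infty(M).
\end{equation}
\end{lemma}

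\begin{proof}
In polar coordinates,
\[
S_rf(x):=\int_{|\omega|=1}f(\exp_xr\omega)\,\Theta(x,r\omega)\,d\omega
=r^{1-d}\partial_r\bigl(r^dA_rf(x)\bigr)
=(r\partial_r+d)A_rf(x).
\]
Thus the left side of \eqref{eq:epd} is $r^{-1}\partial_rS_rf$. Differentiate
under the integral. When the derivative falls on $f$, we get $r^{-d}$ times
the flux of $\nabla f$ through $\partial B(x,r)$, which is $A_r\Delta_gf(x)$
by the divergence theorem. When it falls on $\Theta$, we get
\[
K_rf(x):=\frac1r\int_{|\omega|=1}f(\exp_xr\omega)\,
\partial_r[\Theta(x,r\omega)]\,d\omega.
\]
By \eqref{eq:density} and the Cauchy--Schwarz inequality,
$|K_rf|^2\lesssim S_r(f^2)$ pointwise. The operator
$S_r=(r\partial_r+d)A_r$ is symmetric on smooth functions, since each $A_r$
is. Therefore
\[
\|K_rf\|^2\lesssim\langle S_r(f^2),1\rangle
=\langle f^2,S_r1\rangle\lesssim\|f\|^2,
\]
and $K_r$ extends to $L^2(M)$ with a bound independent of $r$.
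\end{proof}

Let $\psi(u):=\int_{B^d}\cos(uz_1)\,dz$, so that $\Phi=\psi(0)-\psi$. Let
$P_r:=\psi(r\sqrt{-\Delta_g})$ be the bounded self-adjoint operator with
$P_re_j=\psi(r\lambda_j)e_j$.

\begin{proposition}
\label{prop:ball}
For $0<r\leq r_0$, we have $\|A_r-P_r\|_{L^2\to L^2}\leq C_0r^2/2$.
\end{proposition}

\begin{proof}
In $\mathbb R^d$ we have $\Theta=1$, so the computation above gives
\eqref{eq:epd} with $K_r=0$. Applied to $\cos(\lambda z_1)$ at the origin, it
says that
\begin{equation}
\label{eq:bessel}
\Bigl(\partial_r^2+\frac{d+1}r\,\partial_r+\lambda^2\Bigr)\psi(r\lambda)=0.
\end{equation}
Fix $f\in L^2(M)$ with $\|f\|=1$. The coefficients of $(A_r-P_r)f$ are
\[
w_j(r):=\langle A_re_j,f\rangle-\psi(r\lambda_j)\langle e_j,f\rangle.
\]
These are smooth even functions of $r$ with $w_j(0)=w_j'(0)=0$. By
\eqref{eq:epd} and \eqref{eq:bessel},
\[
w_j''+\frac{d+1}r\,w_j'+\lambda_j^2w_j=\langle e_j,K_r^*f\rangle.
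\]
Fix $n$ and set
$\mathcal E:=\sum_{j\leq n}\bigl((w_j')^2+\lambda_j^2w_j^2\bigr)$. For $r>0$,
the Cauchy--Schwarz and Bessel inequalities give
\[
\mathcal E'=2\sum_{j\leq n}w_j'\,\langle e_j,K_r^*f\rangle
-\frac{2(d+1)}r\sum_{j\leq n}(w_j')^2\leq2C_0\sqrt{\mathcal E}.
\]
So $(\sqrt{\mathcal E+\delta})'\leq C_0$ for every $\delta>0$. As
$\mathcal E(0)=0$, it follows that $\sqrt{\mathcal E(r)}\leq C_0r$. The vector
$(w_0,\dots,w_n)$ thus starts at the origin and has speed at most $C_0r$, so
its length is at most $C_0r^2/2$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By definition, $r^{-d}V(r)=\langle A_r\one_\Omega,1-\one_\Omega\rangle$.
Since $P_r1=\psi(0)$ and $\vol(\Omega)=\sum_ja_j^2$,
\[
\langle P_r\one_\Omega,1-\one_\Omega\rangle
=\psi(0)\vol(\Omega)-\sum_ja_j^2\,\psi(r\lambda_j)=W(r).
\]
By Proposition \ref{prop:ball}, the two inner products differ by at most
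$C_0\vol(M)r^2/2$.
\end{proof}

\subsection{The Kuznecov tail}

From now on $\kappa:=d-s\in(0,1]$. We need two bounds, valid for $u>0$:
\begin{equation}
\label{eq:Phi-bounds}
\Phi(u)\asymp\min(1,u^2),\qquad|u\Phi'(u)|\lesssim\min(1,u^2).
\end{equation}
For the first, note that $\Phi$ is continuous and positive on $(0,\infty)$,
that $\Phi(u)/u^2$ has a positive limit at $0$, and that
$\Phi(u)\to\vol(B^d)$ at infinity by the Riemann--Lebesgue lemma. The second
then follows on differentiating $u^d\Phi(u)=\int_{|z|<u}(1-\cos z_1)\,dz$,
which gives
\[
(u\partial_u+d)\Phi(u)=\int_{|\omega|=1}\bigl(1-\cos(u\omega_1)\bigr)\,d\omega.
\]
Write
\[
I(\chi):=\kappa\int_0^\infty\chi(u)\,u^{-\kappa-1}\,du,
\qquad\gamma:=I(\Phi).
\]
By \eqref{eq:Phi-bounds}, $0<\gamma<\infty$. The next lemma shows that every
smooth cutoff is an exact superposition of dilates of $\Phi$. This is why
Karamata's theorem is not needed.

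\begin{lemma}
\label{lem:superposition}
Suppose that $\chi(0)=0$ and that $1-\chi(|\xi|)$ is a Schwartz function on
$\mathbb R^d$. Write it as $\int k(|z|)e^{-iz\cdot\xi}\,dz$ with $k(|z|)$
Schwartz, and put $h(t):=-t^dk'(t)$. Then $h$ is bounded and rapidly
decreasing on $(0,\infty)$, and
\begin{equation}
\label{eq:superposition}
\chi(u)=\int_0^\infty h(t)\,\Phi(tu)\,dt\quad(u\geq0),
\qquad
I(\chi)=\gamma\int_0^\infty h(t)\,t^\kappa\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $h$ hold because $k$ is the restriction of a Schwartz function
to a ray. They justify Fubini's theorem below. Since $\int k(|z|)\,dz=1$ and
$k(|z|)=-\int_{|z|}^\infty k'(t)\,dt$,
\begin{align*}
\chi(u)&=\int_{\mathbb R^d}k(|z|)\bigl(1-\cos(uz_1)\bigr)\,dz\\
&=-\int_0^\infty k'(t)\int_{|z|<t}\bigl(1-\cos(uz_1)\bigr)\,dz\,dt.
\end{align*}
The inner integral is $t^d\Phi(tu)$, which proves the first identity. For the
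second, apply $I$ and use $I(\Phi(t\,\cdot))=\gamma t^\kappa$.
\end{proof}

\begin{proposition}
\label{prop:tail}
For $0\leq L<\infty$,
\[
\lim_{\lambda\to\infty}\lambda^\kappa R(\lambda)=L
\quad\Longleftrightarrow\quad
\lim_{r\to0^+}r^{-\kappa}W(r)=\gamma L.
\]
\end{proposition}

\begin{proof}
Both $R$ and $W$ are bounded. So if $\lambda^\kappa R(\lambda)$ or
$r^{-\kappa}W(r)$ has the stated limit, it is bounded on all of $(0,\infty)$.

Assume the first limit. By \eqref{eq:Phi-bounds}, $\Phi'(u)u^{-\kappa}$ is
integrable on $(0,\infty)$, and integration by parts shows that its integral
is $\gamma$. Insert $\Phi(r\lambda_j)=\int_0^{r\lambda_j}\Phi'(u)\,du$ into
\eqref{eq:Phi-W}. Fubini's theorem and dominated convergence give
\[
r^{-\kappa}W(r)=\int_0^\infty\Phi'(u)u^{-\kappa}
\Bigl[(u/r)^\kappa R(u/r)\Bigr]\,du\longrightarrow\gamma L.
\]

Assume the second limit. For $\chi$ as in Lemma \ref{lem:superposition}, the
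same two theorems and \eqref{eq:superposition} give
\[
\lambda^\kappa\sum_ja_j^2\,\chi(\lambda_j/\lambda)
=\int_0^\infty h(t)t^\kappa
\Bigl[(t/\lambda)^{-\kappa}W(t/\lambda)\Bigr]\,dt
\longrightarrow L\,I(\chi).
\]
Given $0<\varepsilon<1$, apply this to smooth functions $\chi_\pm$ with
\[
\one_{(1+\varepsilon,\infty)}\leq\chi_-\leq\one_{(1,\infty)}
\leq\chi_+\leq\one_{(1-\varepsilon,\infty)}.
\]
This is allowed because $1-\chi_\pm(|\xi|)$ is smooth and compactly supported.
The two resulting sums bracket $R(\lambda)$, and
$I(\one_{(b,\infty)})=b^{-\kappa}$. Hence
\[
L(1+\varepsilon)^{-\kappa}
\leq\liminf_{\lambda\to\infty}\lambda^\kappa R(\lambda)
\leq\limsup_{\lambda\to\infty}\lambda^\kappa R(\lambda)
\leq L(1-\varepsilon)^{-\kappa}.
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Theorem \ref{thm:formula},
\begin{equation}
\label{eq:V-W}
r^{s-2d}V(r)=r^{-\kappa}W(r)+O(r^{2-\kappa}),\qquad r\to0^+.
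\end{equation}
Proposition \ref{prop:tail} therefore shows that
$\lambda^{d-s}R(\lambda)\to C_\Omega$ if and only if
$r^{s-2d}V(r)\to\gamma C_\Omega$. This is the equivalence of (i) and (ii),
with $C_\Omega/\mathcal V^s(\partial\Omega)=\vol(B^{d-1})/((d+1)\gamma)$.

To evaluate $\gamma$, take $\chi(u)=1-e^{-u^2}$ in Lemma
\ref{lem:superposition}. Then $k(t)=(4\pi)^{-d/2}e^{-t^2/4}$, and the second
identity in \eqref{eq:superposition} reads
\[
\Gamma\Bigl(1-\frac\kappa2\Bigr)
=\gamma\,2^\kappa\pi^{-d/2}\,\Gamma\Bigl(1+\frac{d+\kappa}2\Bigr).
\]
Since $\vol(B^{d-1})/(d+1)=\pi^{(d-1)/2}/\bigl(2\Gamma(\frac{d+3}2)\bigr)$ and
$\kappa=d-s$, the ratio above is $C_{d,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Put $D(r):=\sum_ja_j^2\min(1,r^2\lambda_j^2)$, so that $D\asymp W$ by
\eqref{eq:Phi-bounds}. Proposition \ref{prop:geometry} and \eqref{eq:V-W} give
$c,C>0$ with $cr^\kappa\leq D(r)\leq Cr^\kappa$ for small $r$. For
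$0<\varepsilon<1$ and $u\geq0$,
\[
\min(1,\varepsilon^2u^2)-\varepsilon^2\min(1,u^2)
\leq\one_{(1,\infty)}(u)\leq\min(1,u^2).
\]
Take $u=\lambda_j/\lambda$, multiply by $a_j^2$, and sum. For large $\lambda$
we obtain
\[
(c\varepsilon^\kappa-C\varepsilon^2)\lambda^{-\kappa}
\leq D(\varepsilon/\lambda)-\varepsilon^2D(1/\lambda)
\leq R(\lambda)\leq D(1/\lambda)\leq C\lambda^{-\kappa}.
\]
As $\kappa<2$, the coefficient on the left is positive for small
$\varepsilon$.
\end{proof}

\end{document}
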